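\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Exact asymptotics and the phase diagram of adsorbing prudent walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaton and Iliev found the generating function of 2-sided prudent walks above an adsorbing surface, conjectured their free energy, and left the unrestricted model unsolved. We give a series solution of the unrestricted model. For both models we then determine the asymptotic form of the partition function, for every surface fugacity and every vertical force on the endpoint, critical points included. This proves the conjectured free energies of tails and loops, and extends them to all prudent walks. There are three phases, separated by first-order transitions. In the adsorbed phase the dominant singularity is an accumulation point of poles, the entropic exponent varies continuously with the fugacity, and the amplitude oscillates periodically in the logarithm of the length.
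\end{abstract}

\section{Introduction}

A polymer tethered to a wall is commonly modelled by a self-avoiding walk on the square lattice which starts at the origin and stays in the upper half-plane. Give the walk a weight $a>0$ for each step along the surface, and a weight $v^j$, with $v\ge0$, if it ends at height $j$. For a given class of walks, let $Z_n(a,v)$ be the total weight of those with $n$ steps, and put
\[W(z)=\sum_{n\ge0}Z_n(a,v)z^n,\qquad f(a,v)=\lim_{n\to\infty}\frac1n\log Z_n(a,v).\]
The case $v=1$ counts \emph{tails}, and the case $v=0$ (with $0^0=1$) counts \emph{loops}. Other values of $v$ describe a vertical force on the free end. The derivative of the free energy $f$ with respect to $\log a$ is the density of surface steps. A transition is \emph{first-order} if a first derivative of $f$ jumps.

\subsection{Exactly solved models}

Most solved models of adsorption are directed or partially directed. Their transitions are second-order in the absence of a force \cite{PS}, and become first-order when the end is pulled upwards \cite{OP}.

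Beaton and Iliev \cite{BI} went beyond directed models by using \emph{prudent} walks, which never step in the direction of a vertex that they have already visited. Their main theorem gives the generating function of the 2-sided subclass as a formal series. For unrestricted prudent walks they obtained equations with three catalytic variables, which they did not solve. Even in the 2-sided case they could not control their series up to its dominant singularity. The free energies of tails and loops were therefore left as Conjectures 1 and 2 of \cite{BI}, and we know of no later proof.

We solve the unrestricted model in Theorem~\ref{thm:gf}. Our main result, Theorem~\ref{thm:main}, gives an asymptotic equivalent of $Z_n(a,v)$ for both models and all $a>0$, $v\ge0$. It implies the two conjectures (Corollary~\ref{cor:conj}). For tails and loops, the order of magnitude of $Z_ne^{-nf}$ is as follows.
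\begin{center}
\begin{tabular}{|l|l||c|c|c|}\hline
 & $a_c$ & $a<a_c$ & $a=a_c$ & $a>a_c$\\ \hline
tails & $2$ & $1$ & $n^{0.727\ldots}$ & $n^{\theta}$\\
loops & $1.8247\ldots$ & $1$ & $n^{1.71\ldots}$ & $n^{\theta}$\\ \hline
\end{tabular}
\end{center}
Here $\theta\in(0,1)$ is an explicit non-constant function of $a$. In the last two columns the amplitude is a non-constant periodic function of $\log n$, which we find explicitly up to a constant factor. We also find the distribution of the number of surface steps of a critical tail (Proposition~\ref{prop:coex}).

\subsection{Prudent walks}

The \emph{box} of a walk is the smallest rectangle containing it. A prudent walk is \emph{2-sided} if after every step its endpoint is on the N or E side of its current box. Without a surface, 2-sided walks were counted by Duchi \cite{Duchi}, and the larger class of 3-sided walks by Bousquet-M\'elou \cite{BM}.

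We use the decomposition into excursions due to Beffara, Friedli and Velenik \cite{BFV}. In the full plane, P\'etr\'elis and Torri \cite{PT} showed that unrestricted and 2-sided walks have the same growth constant. P\'etr\'elis, Sun and Torri \cite{PST} showed that excursions which cross the box do not affect the scaling limit. Lemma~\ref{lem:S} below is an analytic counterpart of that idea. Accumulating poles and periodic oscillations were found by Beaton, Flajolet and Guttmann \cite{BFG} for 3-sided prudent polygons counted by area. Beaton and Iliev pointed to the resummation in that paper as a model for their problem, and Lemma~\ref{lem:resum} supplies such a resummation.

\section{Generating functions}

Call a step \emph{inflating} if it enlarges the box. The first step is inflating, no S step is, and an inflating step is always prudent. Every row and column of the box contains a visited vertex. So between two inflating steps a prudent walk can only run straight along the newly created side of its box, and every such run is allowed.

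A \emph{block} is an inflating step followed by such a run, possibly empty. It is \emph{horizontal} or \emph{vertical} according to its inflating step. An \emph{excursion} is a maximal non-empty sequence of blocks of one kind. Thus a walk is an alternating sequence of the following pieces.
\begin{itemize}
\item A horizontal excursion moves E or W in a strip whose height $h$ is that of the box. It starts at the top, and must end at the top unless it is the last excursion.
\item A vertical excursion moves N in a strip whose width $w$ is that of the box. It starts on one edge, and must end on an edge unless it is the last excursion. That edge determines the direction of the next excursion. When $w=0$ both directions are available.
\end{itemize}

Let $\lambda=\lambda(x)=z+xz^2+\cdots$ be the power series in $z$ which satisfies
\begin{equation}\label{eq:lambda}
xz(1-z^2)=(\lambda-z)(\lambda^{-1}-z).
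\end{equation}
This is the series $\lambda$ of \cite{BI}. With $b=z+(a-1)x(1-z^2)$, define
\[K(x)=\frac\lambda z-1,\quad I(x)=1-\frac z\lambda,\quad \tau(x)=\frac{\lambda(\lambda-z)}{1-z\lambda},\quad P(x)=1-b\lambda,\quad Q(x)=\lambda(b-\lambda).\]
Then $K=I/(1-I)$ and $P+Q=1-\lambda^2$, and \eqref{eq:lambda} gives
\begin{equation}\label{eq:ident}
P=\frac{\lambda(1-z\lambda)}{z}\,(1-aI),\qquad x=\frac Iz\left(1-\frac{z^2I}{(1-I)(1-z^2)}\right).
\end{equation}

Let $E_{hj}(x)$ count horizontal excursions, in a given direction, which run in a strip of height $h$ and end at height $j$. The weights are $z$ per step, $x$ per block and $a$ per surface step, except that the first step never receives a factor $a$. (The exception matters only if $h=0$.) Let $J_w(y)$ count vertical excursions in a strip of width $w$, from a given edge to either edge, with weight $y$ per block. These are counted twice if $w=0$. The following calculation is of a standard kind; compare \cite{BBM} for $a=1$.

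\begin{lem}\label{lem:strip}
With $D_h=P+\tau Q\lambda^{2h}$, and all series taken at the same argument,
\begin{equation}\label{eq:strip}
E_{hj}=K\,\frac{P\lambda^{h-j}+Q\lambda^{h+j}}{D_h},\qquad J_w=K\,\frac{1+\lambda^w}{1+\tau\lambda^w}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbf G=(z^{|i-j|})_{0\le i,j\le h}$ and $\mathbf A=\operatorname{diag}(a,1,\dots,1)$. Then $E_{hj}$ is the $(h,j)$ entry of
\[\sum_{k\ge0}xz\mathbf G\,(xz\mathbf{AG})^k=x(1-z^2)\mathbf N^{-1},\qquad \mathbf N=\frac{1-z^2}{z}\,(\mathbf G^{-1}-xz\mathbf A).\]
The matrix $\mathbf N$ is symmetric and tridiagonal, with off-diagonal entries $-1$. Its diagonal entries are $\lambda+\lambda^{-1}$, with $b$ subtracted in position $0$ and $z$ subtracted in position $h$. The sequence $\varphi_j=P\lambda^{-j}+Q\lambda^j$ satisfies $\varphi_{-1}=b\varphi_0$. Hence $\mathbf N\varphi$ vanishes except in position $h$, where it equals
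\[\varphi_{h+1}-z\varphi_h=(\lambda^{-1}-z)\lambda^{-h}D_h.\]
Since $x(1-z^2)/(\lambda^{-1}-z)=K$, the first formula follows. For $a=1$ we have $Q=-\tau P$, and $J_w=E_{ww}+E_{w0}$ gives the second.
\end{proof}

Let $x$ and $y$ mark the width and height of the box. Let $H(x,y)=\sum_wH^w(y)x^w$ count the walks after which a new vertical excursion can begin. Let $V(x,y)=\sum_hV_h(x)y^h$ count the pairs consisting of a walk and a direction in which a new horizontal excursion can begin. Both series include the empty walk, and $V_0=2$. Removing the last excursion gives
\begin{equation}\label{eq:system}
H(x,y)=\omega(x)+\sum_hE_{hh}(x)V_h(x)y^h,\qquad V(x,y)=2+\sum_wJ_w(y)H^w(y)x^w,
\end{equation}
where
\[\omega(x)=1+V_0\,\frac{(a-1)xz}{1-axz}\]
accounts for the empty walk and for the factor $a$ omitted from $E_{00}=xz/(1-axz)$. Our basic unknown is
\[r(x,y)=\sum_h\frac{V_h(x)}{D_h(x)}\,y^h.\]

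For 2-sided walks we take $x=1$ and, as in \cite{BI}, do not regard W steps as inflating. Horizontal excursions then move E, so $V_0=1$. Vertical excursions run in a strip which is unbounded to the W. Letting $h\to\infty$ in Lemma~\ref{lem:strip}, those which start at distance $k$ from the E edge and end on it are counted by $K(y)\lambda(y)^k$. A walk may also begin with $k\ge1$ steps W along the surface. We leave the walks consisting only of such steps out of $H$. The first equation of \eqref{eq:system} then still holds, and we define $r$ as before.

From now on $P,Q,\tau,\omega,D_h,E_{hj}$ are taken at $x=1$ when no argument is shown. We write $r(y)=r(1,y)$, and similarly for $H$ and $V$. We also put
\[\Lambda=\lambda(1),\qquad q=\Lambda^2,\qquad\kappa=K(1),\qquad\Delta(y)=1-\kappa K(y)=\frac{1-I(1)-I(y)}{(1-I(1))(1-I(y))}.\]

\begin{lem}\label{lem:eqs}
In both models
\begin{gather}
V(y)=Pr(y)+\tau Qr(qy),\qquad H(y)=\omega+\kappa\bigl(Pr(y)+Qr(qy)\bigr),\label{eq:VH}\\
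T(y):=P\Delta(y)r(y)=S(y)+Q\bigl(\kappa K(y)-\tau\bigr)r(qy),\label{eq:main}
\end{gather}
where
\[S(y)=V_0+K(y)\omega+K(y)\times\begin{cases}\dfrac{az\lambda(y)}{1-az\lambda(y)}&\text{(2-sided)},\\[3mm]\displaystyle\sum_{w\ge0}\frac{(1-\tau(y))\lambda(y)^w}{1+\tau(y)\lambda(y)^w}H^w(y)&\text{(unrestricted)}.\end{cases}\]
With $d=1-z-vz(1+z)$, the unrestricted generating function is
\begin{equation}\label{eq:W}
W=\omega+\kappa P\,\frac{vr(v)-\Lambda r(\Lambda)}{v-\Lambda}+\kappa Q\,\frac{r(\Lambda)-v\Lambda r(qv)}{1-v\Lambda}+\frac zd\bigl(v(1+z)H(v)-V(v)+V_0\bigr).
\end{equation}
For 2-sided walks one adds $az(1-z)/((1-az)d)$ to the right side.
\end{lem}

\begin{proof}
Equations \eqref{eq:VH} follow from the definition of $r$ and Lemma~\ref{lem:strip}. In both models
\begin{equation}\label{eq:VS}
V(y)=S(y)+K(y)\bigl(H(y)-\omega\bigr).
\end{equation}
For unrestricted walks this is \eqref{eq:system} with $J_w$ written as $K+(J_w-K)$. For 2-sided walks the last term of $S$ counts an initial W run followed by one vertical excursion. Substituting \eqref{eq:VH} into \eqref{eq:VS} gives \eqref{eq:main}.

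The empty walk and the walks whose last excursion is horizontal contribute $\omega+\sum_hV_h\sum_{j=0}^hE_{hj}v^j$ to $W$. Summing over $j$ gives the first three terms of \eqref{eq:W}.

Let $X$ be the contribution of walks whose last excursion is vertical. To obtain them, append an N step and an arbitrary horizontal run to a walk counted by $X+H(v)$, and discard the results in which the run leaves the strip. A discarded walk is a non-empty object counted by $V$, followed by at least one step in its marked direction. Therefore
\[X=\frac{vz(1+z)}{1-z}\bigl(X+H(v)\bigr)-\frac z{1-z}\bigl(V(v)-V_0\bigr),\]
which gives the last term. For 2-sided walks the pure W runs, of weight $az/(1-az)$, must be added to $W$, and also to $H(v)$ in this equation.
\end{proof}

\begin{thm}\label{thm:gf}
Let $\xi_1(x,y)=(x,\lambda(x)^2y)$ and $\xi_2(x,y)=(\lambda(y)x,y)$. Writing arguments as subscripts, define functions $f_i$ and $m_{ij}$ of $(x,y)$ by
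\[\begin{pmatrix}f_1&m_{11}&m_{12}\\ f_2&m_{21}&m_{22}\end{pmatrix}=\frac1{1-K_xK_y}\begin{pmatrix}\dfrac{2+K_y\omega_x}{P_x}&\dfrac{(K_xK_y-\tau_x)Q_x}{P_x}&\dfrac{K_y(1-\tau_y)}{P_x}\\[3mm] \omega_x+2K_x&K_x(1-\tau_x)Q_x&K_xK_y-\tau_y\end{pmatrix}.\]
The generating function of unrestricted prudent walks above the surface is given by \eqref{eq:VH} and \eqref{eq:W}, with
\[r(x,y)=\sum_{k\ge0}\ \sum_{i_1,\dots,i_k\in\{1,2\}}f_{i_k}(u_k)\prod_{l=1}^km_{i_{l-1}i_l}(u_{l-1}),\]
where $i_0=1$, $u_0=(x,y)$ and $u_l=\xi_{i_l}(u_{l-1})$. The sum converges in $\mathbb Z[a,x,y][[z]]$.
\end{thm}

\begin{proof}
Put $r_1=r$ and $r_2=\sum_wH^w(y)x^w/(1+\tau_y\lambda_y^w)$. By Lemma~\ref{lem:strip}, the system \eqref{eq:system} reads
\begin{align*}
r_2+\tau_y\,r_2\circ\xi_2&=\omega_x+K_x(P_xr_1+Q_x\,r_1\circ\xi_1),\\
P_xr_1+\tau_xQ_x\,r_1\circ\xi_1&=2+K_y(r_2+r_2\circ\xi_2).
\end{align*}
Solving for $r_1$ and $r_2$ gives $r_i=f_i+\sum_jm_{ij}\,r_j\circ\xi_j$. The denominators are $1+O(z)$ and every $m_{ij}$ is $O(z)$, so the remainder after $k$ iterations is $O(z^k)$.
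\end{proof}

\section{Singularities and asymptotic behaviour}

We begin with some elementary facts. The series $K=\lim_hE_{hh}$ counts non-empty sequences of blocks which start and end on the edge of a half-infinite strip. Hence $I=K/(1+K)$ counts those which cannot be cut into two such sequences. So $K$, $I$, $\lambda$ and $\tau$ have non-negative coefficients, and $I(x)=xz+x^2z^4+\cdots$. Summing over all blocks shows that they converge in
\[\Omega=\{(z,x):|xz|(1+|z|)<1-|z|\}.\]
At positive points of $\Omega$, \eqref{eq:lambda} gives $\lambda+\lambda^{-1}>2$, with equality on the boundary. Thus $|\lambda|,|\tau|<1$ in $\Omega$, and $\lambda\to1$ at positive boundary points. By \eqref{eq:ident}, for $z\neq0$ the map $x\mapsto K(x)$ is injective.

At a positive point of $\Omega$ with $aI(x)\le1$ we have $P(x)\ge0$, and so
\begin{equation}\label{eq:Dpos}
D_h(x)=P(x)\bigl(1-\tau(x)\lambda^{2h}\bigr)+\tau(x)(1-\lambda^2)\lambda^{2h}>0.
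\end{equation}
The same holds for all smaller $z$. By Pringsheim's theorem, every $E_{hj}(x)$ converges at such a point.

Let $z_c=z_c(a,v)$ be the least $z>0$ at which one of the following equations holds:
\[\text{(A)}\quad aI(1)=1,\qquad\text{(B)}\quad I(1)+I(v)=1,\qquad\text{(L)}\quad I(1)+I(\Lambda)=1.\]
The letters stand for \emph{adsorbed}, \emph{ballistic} and \emph{loop-like}. The three left sides increase with $z$, and $z_c$ is reached before $(z,\max(1,v))$ reaches the boundary of $\Omega$. Indeed, if $v\le1$ then at the boundary $z=\sqrt2-1$ and $I(1)+I(\Lambda)=2(1-z)>1$. If $v>1$ then at the boundary $I(1)+I(v)>z+(1-z)$.

Let $\Lambda_c,q_c$ be the values of $\Lambda,q$ at $z_c$, and let $y_0=\max(v,\Lambda_c)$. For $y>0$ the ratio $I(y)/y$ is strictly increasing and exceeds $z$. Hence at $z=z_c$ the equation $I(y)=z\Lambda$, which is equivalent to $\kappa K(y)=\tau$, has a root $y_*\in(0,\Lambda_c)$. By \eqref{eq:ident},
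\[y_*=\Lambda_c\left(1-\frac{z_c^3\Lambda_c}{(1-z_c\Lambda_c)(1-z_c^2)}\right).\]
Also $I(y_0)\le1-I(1)=z_c/\Lambda_c$, so $y_0/y_*<I(y_0)/I(y_*)\le1/q_c$. Altogether
\begin{equation}\label{eq:order}
y_*<\Lambda_c\le y_0<y_*/q_c<1/\Lambda_c.
\end{equation}
Define
\[\theta(y)=\frac{\log(y/y_*)}{\log(1/q_c)}.\]
By \eqref{eq:order}, $0<\theta(\Lambda_c)\le\theta(y_0)<1$. For $0<\theta<1$ let
\[\Psi_\theta(t)=\sum_{h\in\mathbb Z}q_c^{-\theta h}\bigl(1-e^{-tq_c^h}\bigr),\qquad G_\theta(p)=\sum_{h\in\mathbb Z}\frac{q_c^{(1-\theta)h}}{p+q_c^h}.\]
Shifting $h$ shows that $t^{-\theta}\Psi_\theta(t)$ is a positive periodic function of $\log t$, with period $\log(1/q_c)$. It is not constant, because the Laplace transform $G_\theta(p)/p$ of $\Psi_\theta$ has poles on the negative axis. Finally, define two positive constants by evaluating at $z_c$:
\[\rho=\frac{I(1)}{z\,\partial_zI(1)},\qquad c=\frac{(1-z\Lambda)^2}{\rho z(\Lambda-z)(1-\Lambda^2)}.\]

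\begin{thm}\label{thm:main}
Let $a>0$ and $v\ge0$. For both 2-sided and unrestricted prudent walks,
\[Z_n(a,v)\sim C\,g_n\,z_c^{-n}\qquad(n\to\infty),\]
where $C>0$ depends on $a$, $v$ and the model, and $g_n$ is given by the following table.
\begin{center}\upshape\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
Equations which hold at $z_c$ & $g_n$\\ \hline
(B) only, or (L) only & $1$\\
(B) and (L) only & $n$\\
(A) only & $\Psi_{\theta(\Lambda_c)}(n/c)$\\
(A) and (B) only & $\Psi_{\theta(v)}(n/c)$\\
(A) and (L), with or without (B) & $\int_0^n\Psi_{\theta(\Lambda_c)}(t/c)\,dt$\\ \hline
\end{tabular}
\end{center}
In particular $f(a,v)=-\log z_c$ in both models. If \textup{(A)} holds at $z_c$, then $z_c$ is an accumulation point of poles of $W$, and $W$ is not D-finite.
\end{thm}

\begin{cor}\label{cor:conj}
Conjectures 1 and 2 of \cite{BI} are true, and they also hold for unrestricted prudent walks. That is:
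\begin{itemize}
\item For tails with $a\le2$, $z_c=z^t\approx0.403032$ is a root of $1-2z-2z^2+2z^3$.
\item For loops with $a\le a^\ell\approx1.82476$, $z_c=z^\ell\approx0.412095$ is a root of
\[1-3z-z^2+6z^3-7z^7-z^8+3z^9+z^{10}.\]
The number $u=a^\ell-1$ is a root of $1-u^2+u^4-u^5-2u^6+u^7-u^9+u^{10}$.
\item For larger $a$, in both cases, $z_c$ is a root of $1-a-a(1-a)z+az^2+a(1-a)z^3$.
\end{itemize}
Both transitions are first-order, with crossover exponent $1$.
\end{cor}

\begin{proof}
Equation (A) says that $\Lambda=az/(a-1)$. Substituting in \eqref{eq:lambda} gives the last cubic.

For $v=1$, (B) occurs before (L) because $\Lambda<1$. It says that $I(1)=1/2$, or $\Lambda=2z$, which gives the first cubic. Equation (A) occurs strictly earlier exactly when $a>2$.

For $v=0$, (L) occurs before (B). It says that $I(\Lambda)=z/\Lambda$, so \eqref{eq:ident} gives
\[(1-\Lambda^2)(\Lambda-z)(1-z^2)=z^3.\]
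Equation (A) occurs strictly earlier exactly when $a>a^\ell=\Lambda/(\Lambda-z)$, evaluated at the root $z^\ell$ of (L). Elimination using \eqref{eq:lambda} gives the two polynomials of degree ten. The second, expanded in powers of $a$, is the one in \cite{BI}.

In both cases $f$ is constant below the critical fugacity. Above it, (A) shows that $f$ is analytic with $\partial f/\partial\log a=\rho$, which remains positive at the critical point.
\end{proof}

We now prove Theorem~\ref{thm:main}. Saying that (A), (B) or (L) holds will mean that it holds at $z_c$.

\subsection{The inhomogeneous term}

In \eqref{eq:main} the two models differ only in $S$. The point of the next lemma is that $S$ involves $H(x,y)$ only for $|x|<1$, where the walks are strictly subcritical.

\begin{lem}\label{lem:S}
There are $z_+>z_c$ and $R\in(y_0,y_*/q_c)$ such that $(z_+,\max(1,R))\in\Omega$ and $S$ is analytic for $|z|<z_+$, $|y|<R$. Moreover $S(y)>0$ for $z=z_c$ and $0\le y<R$.
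\end{lem}

\begin{proof}
We have $az_c<aI(1)\le1$, which settles analyticity for 2-sided walks.

For unrestricted walks, choose $x_0$ with $\lambda(y_0)<x_0<1$ at $z_c$. There $aI(x_0)<1$ and $K(x_0)K(y_0)<\kappa K(y_0)\le1$. By continuity we may choose $z_+$ and $R$ so that, at $z=z_+$,
\[az<1,\qquad\lambda(R)<x_0,\qquad aI(x_0)<1,\qquad K(x_0)K(R)<1.\]
The sum in $S$ is then dominated by a multiple of $H(x_0,R)$, evaluated at $z_+$. It suffices to show that this is finite.

By \eqref{eq:strip} and \eqref{eq:Dpos}, the weights $E_{hh}(x_0)$ and $J_w(R)$ are finite and tend to $K(x_0)$ and $K(R)$ respectively. Each excursion enlarges the box, so the $i$th excursion of either kind runs in a strip of size at least $i-1$. The walks with $k$ horizontal excursions therefore contribute at most a constant times
\[\prod_{i=1}^k\Bigl(\sup_{h\ge i-1}E_{hh}(x_0)\Bigr)\Bigl(\sup_{w\ge i-1}J_w(R)\Bigr).\]
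This is summable in $k$ by the ratio test.

For positivity, note that $\omega$ equals $(1-z)/(1-az)$ or $(1-2z+az)/(1-az)$, and that $z_c<1/2$. So every term of $S-V_0$ is non-negative.
\end{proof}

\begin{lem}\label{lem:reg}
Suppose that $|z_0|\le z_c$ and that $P\ne0$ at $z_0$. Then $r(qy)$ and $T(y)$ are analytic for $z$ near $z_0$ and $|y|<R$. If \textup{(A)} fails, then $T(y_0)>0$ at $z=z_c$.
\end{lem}

\begin{proof}
The series $E_{h0}=\kappa(1-q)\Lambda^h/D_h$ converges for $|z|\le z_c$. By \eqref{eq:lambda} its numerator vanishes only at $z=0$, where $D_h=1$. So no $D_h$ vanishes at $z_0$. Since $D_h\to P$ uniformly, $1/D_h$ and $E_{hh}$ are bounded near $z_0$, uniformly in $h$.

Equation \eqref{eq:VS} gives
\[V_h=[y^h]S(y)+\sum_{m=0}^{h-1}E_{mm}V_m\,[y^{h-m}]K(y).\]
Thus the $V_h$ are meromorphic in $|z|<z_+$. Near $z_0$ they are analytic and, by induction, grow at most exponentially in $h$. Hence $r(y)$ is analytic for $z$ near $z_0$ and small $|y|$. For $z$ near $z_0$ and $|y|\le y_*$ we have $|\kappa K(y)|<1$, so $\Delta(y)\neq0$. Finitely many applications of \eqref{eq:main} now extend $r$ to $|y|<y_*$. Since $|q|R<y_*$, the first claim follows.

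If (A) fails, then at $z_c$ we have $P>0$ and $\kappa K(y_0)=1$. The numbers $E_{hh}/\kappa$ are positive and equal to $1+O(q_c^h)$, while $J_w(y_0)\ge K(y_0)$. So in either model the walks with $k$ excursions of each kind contribute at least a constant times
\[\prod_{i=1}^k\ \inf_{h\ge i-1}\frac{E_{hh}}{\kappa}\]
to $V(y_0)$. These products are bounded away from $0$, so $V(y)\to+\infty$ as $y\uparrow y_0$. By \eqref{eq:VH}, the same is true of $T(y)/\Delta(y)$. As $\Delta$ has a simple zero at $y_0$ and is positive on $[0,y_0)$, we get $T(y_0)>0$.
\end{proof}

Write $F[v,\Lambda]=(F(v)-F(\Lambda))/(v-\Lambda)$, read as $F'(v)$ if $v=\Lambda$. By Lemma~\ref{lem:eqs},
\begin{equation}\label{eq:WT}
W=\kappa\,\frac{yT}{\Delta}[v,\Lambda]+\frac{\kappa Q}{1-v\Lambda}\cdot\frac{T(\Lambda)}{P\Delta(\Lambda)}+c_1\frac{T(v)}{\Delta(v)}+c_2\,r(qv)+c_3,
\end{equation}
where $c_1=z(v(1+z)\kappa-1)/d$. The $c_i$ are analytic on $|z|\le z_c$, because $d$, $1-az$ and $1-v\Lambda$ do not vanish there. If (B) holds then $c_1>0$ at $z_c$, since
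\[1/\kappa=K(v)=\frac{v(1-z^2)}{\lambda(v)^{-1}-z}<v(1+z).\]
We shall also use the identity
\begin{equation}\label{eq:dd}
\frac{yT}{\Delta}[v,\Lambda]=\frac{(yT)[v,\Lambda]}{\Delta(v)}-\frac{\Lambda T(\Lambda)\,\Delta[v,\Lambda]}{\Delta(v)\Delta(\Lambda)},
\end{equation}
in which $\Delta[v,\Lambda]<0$ at $z_c$.

The left sides of (A), (B) and (L) are series in $z$ with non-negative coefficients and a positive linear term. So $P$, $\Delta(v)$ and $\Delta(\Lambda)$ have no zero in $|z|\le z_c$, except possibly $z_c$. By Lemma~\ref{lem:reg}, \emph{$W$ is analytic at every other point of this closed disc}. Put
\[\delta=1-z/z_c.\]
Each of $P$, $\Delta(v)$, $\Delta(\Lambda)$ is asymptotic to a positive multiple of $\delta$ if the corresponding equation (A), (B), (L) holds. Otherwise it is positive at $z_c$.

\subsection{The desorbed phases}

Suppose that (A) fails. Then $W$ is meromorphic at $z_c$, and $T(y_0)>0$.
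\begin{itemize}
\item \textbf{Only (B) holds.} Then $y_0=v>\Lambda_c$. The coefficient of $T(v)/\Delta(v)$ in \eqref{eq:WT} is $\kappa v/(v-\Lambda)+c_1>0$, so $W$ has a simple pole.
\item \textbf{Only (L) holds.} Then $y_0=\Lambda_c>v$. The coefficient of $T(\Lambda)/\Delta(\Lambda)$ is
\[\frac{\kappa}{1-v/\Lambda}+\frac{\kappa Q}{P(1-v\Lambda)}\ge\frac{\kappa(P+Q)}{P(1-v\Lambda)}>0,\]
so $W$ again has a simple pole.
\item \textbf{Both hold.} Then $y_0=v=\Lambda_c$. The last term of \eqref{eq:dd} has a double pole with positive leading coefficient. All other terms have at most simple poles.
\end{itemize}
This proves the first two rows of the table.

\subsection{The adsorbed phase and its boundary}

Suppose that (A) holds. Then $Q=1-q_c>0$ at $z_c$, and by \eqref{eq:ident}
\[\varepsilon:=\frac P{\tau Q}=c\delta+O(\delta^2).\]
Iterating \eqref{eq:main} directly produces all negative powers of $P$, which is the difficulty met in \cite{BI}. We first reduce it to an equation with constant coefficients. Unless stated otherwise, estimates are for $\delta\to0$ in the sector $|\arg\delta|\le3\pi/4$.

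\begin{lem}\label{lem:resum}
For $|y|<R$, the functions $r(qy)$ and $T(y)$ are meromorphic in a punctured neighbourhood of $z_c$, and analytic in the part of it which lies in the sector. Fix $y_1\in(y_*,R)$ and let $\theta=\theta(y_1)$. Then both functions are $O(|\delta|^{-\theta})$, uniformly for $|y|\le y_1$. There is a constant $C_1>0$ such that, if $y=y_1+O(\delta)$, then
\[T(y)=C_1G_\theta(c\delta)+o(|\delta|^{-\theta}).\]
\end{lem}

\begin{proof}
Let $z$ be near $z_c$. Since $K$ is injective, $\tau-\kappa K(y)$ has exactly one zero in $|y|<R$. This zero $y_*(z)$ is simple, analytic in $z$, and equal to $y_*$ at $z_c$. Define
\[\gamma(y)=\frac{1-\kappa K(y)/\tau}{\Delta(y)},\qquad\Pi(y)=\prod_{k\ge1}\gamma(q^ky),\qquad\sigma(y)=\frac{S(y)}{Q\,(\tau-\kappa K(y))\,\Pi(y)}=\sum_{h\ge0}\sigma_hy^h.\]
We have $\gamma(0)=1$ and $q_cR<y_*<y_0$. So $\Pi$ is analytic and non-zero in $|y|<R$, and at $z_c$ it is positive on $[0,R)$. By Lemma~\ref{lem:S}, the only singularity of $\sigma$ in $|y|<R$ is a simple pole at $y_*(z)$. Hence, uniformly near $z_c$,
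\begin{equation}\label{eq:sigma}
\sigma_h=\sigma_*(z)\,y_*(z)^{-h}\bigl(1+O(\beta^h)\bigr),
\end{equation}
where $\beta<1$, the function $\sigma_*$ is analytic, and $\sigma_*(z_c)>0$.

Write $r(y)=\gamma(y)\Pi(y)s(y)$, as power series in $y$. Then $r(qy)=\Pi(y)s(qy)$, and \eqref{eq:main} becomes $\varepsilon s(y)+s(qy)=\sigma(y)$. Comparing coefficients gives
\begin{equation}\label{eq:resum}
r(qy)=\Pi(y)\sum_{h\ge0}\frac{\sigma_h\,(qy)^h}{\varepsilon+q^h}.
\end{equation}
For $|y|<R$ the numerators decay geometrically. This gives the meromorphic continuation.

Now let $\delta$ be small and in the sector. For $h>|\delta|^{-1/2}$ we have $q^h=o(\delta)$. So these terms have non-zero denominators, and their sum is smaller than any power of $|\delta|$. For $h\le|\delta|^{-1/2}$ we have $q^h=q_c^h(1+O(|\delta|^{1/2}))$. In the sector $|c\delta+q_c^h|$ is comparable to $|\delta|+q_c^h$, so
\[\varepsilon+q^h=(c\delta+q_c^h)\bigl(1+O(|\delta|^{1/2})\bigr)\ne0.\]
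Splitting the sum where $q_c^h$ passes $|\delta|$ shows that
\begin{equation}\label{eq:bound}
\sum_{h\ge0}\frac{q_c^{(1-\theta)h}}{|\delta|+q_c^h}=O(|\delta|^{-\theta}).
\end{equation}
Since $q_cy_1/y_*=q_c^{1-\theta}$, this proves the uniform bound for $r(qy)$, and \eqref{eq:main} gives it for $T$.

If $y=y_1+O(\delta)$ and $h\le|\delta|^{-1/2}$, then the $h$th summand of \eqref{eq:resum} is
\[\sigma_*(z_c)\,\frac{q_c^{(1-\theta)h}}{c\delta+q_c^h}\,\bigl(1+O(|\delta|^{1/2})+O(\beta^h)\bigr).\]
Each fixed term of \eqref{eq:bound} is bounded, so the errors sum to $o(|\delta|^{-\theta})$. The terms of $G_\theta(c\delta)$ with $h<0$ or $h>|\delta|^{-1/2}$ sum to $O(1)$. The last claim now follows from \eqref{eq:main}, with $C_1=Q(\kappa K(y_1)-\tau)\Pi(y_1)\sigma_*$ evaluated at $z_c$. This is positive because $y_1>y_*$.
\end{proof}

Apply the lemma with some $y_1\in(y_0,R)$, and put $\theta'=\theta(y_1)<1$. Then $T(v)$, $T(\Lambda)$ and $r(qv)$ are $O(|\delta|^{-\theta'})$. By Cauchy's formula, so is $(yT)[v,\Lambda]$. There are three cases.
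\begin{itemize}
\item \textbf{Only (A) holds.} All terms of \eqref{eq:WT} except the second are $O(|\delta|^{-\theta'})$. The second is asymptotic to a positive multiple of $T(\Lambda)/\delta$. Put $(k,\theta)=(1,\theta(\Lambda_c))$.
\item \textbf{Only (A) and (B) hold.} Then $v>\Lambda_c$, and $T(v)/\Delta(v)$ has the positive coefficient found earlier. The remaining terms are $O(|\delta|^{-1-\theta(\Lambda_c)})$, and $\theta(\Lambda_c)<\theta(v)$. Put $(k,\theta)=(1,\theta(v))$.
\item \textbf{(A) and (L) hold.} The second term of \eqref{eq:WT} is asymptotic to a positive multiple of $T(\Lambda)/\delta^2$. If (B) also holds, so is the last term of \eqref{eq:dd}. Everything else is $O(|\delta|^{-1-\theta'})$. Put $(k,\theta)=(2,\theta(\Lambda_c))$.
\end{itemize}
In each case Lemma~\ref{lem:resum} gives, for some $C>0$,
\begin{equation}\label{eq:sing}
W(z)=C\delta^{-k}G_\theta(c\delta)+o(|\delta|^{-k-\theta}).
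\end{equation}

Both $W$ and the main term are analytic in the sector near $z_c$, and at all other points of $|z|\le z_c$. By compactness the transfer theorem in the Appendix applies. The error term therefore contributes $o(z_c^{-n}n^{k-1+\theta})$ to $Z_n$. For the main term, partial fractions give
\[\frac{G_\theta(c\delta)}\delta=\sum_{h\in\mathbb Z}q_c^{-\theta h}\left(\frac1\delta-\frac1{\delta+q_c^h/c}\right),\]
and hence
\[z_c^n\,[z^n]\frac{G_\theta(c\delta)}\delta=\sum_{h\in\mathbb Z}q_c^{-\theta h}\Bigl(1-(1+q_c^h/c)^{-n-1}\Bigr)=\Psi_\theta(n/c)+O(n^{\theta-1}).\]
Here we used $(1+t)^{-n-1}-e^{-nt}=O(\min(t,1/n))$ for $t>0$. A second factor $1/\delta$ takes partial sums in $n$, which gives the integral in the table. This proves the last three rows.

It remains to show that poles accumulate at $z_c$. Otherwise $z_c$ would be an isolated singularity of $W$. On the full circles $|c\delta|=q_c^{m+1/2}$, with $m$ a large integer, the estimates for $q^h$ in the proof of Lemma~\ref{lem:resum} show that $|\varepsilon+q^h|/|\delta|$ is bounded below, uniformly in $h$ and $m$. By \eqref{eq:resum} and \eqref{eq:WT}, $W=O(|\delta|^{-3})$ on these circles. So $z_c$ would be at most a pole, which is impossible because $Z_nz_c^n$ has the order of a non-integer power of $n$. A D-finite function has only finitely many singularities, and the proof of Theorem~\ref{thm:main} is complete.\qed

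\section{Order of the phase transitions}

\subsection{The phase diagram}

Let $v^\ell\approx0.912$ be the value of $\Lambda$ at $z^\ell$. Equation (L) holds at $z_c$ exactly in the rectangle $a\le a^\ell$, $v\le v^\ell$, and there the free energy is constant. The rest of the quadrant is divided into the adsorbed and ballistic phases by the curve on which (A) and (B) both hold. By \eqref{eq:ident} this curve is
\[a=\frac\Lambda{\Lambda-z},\qquad v=\frac1\Lambda\left(1-\frac{z^3}{(\Lambda-z)(1-z^2)}\right),\qquad0<z\le z^\ell.\]
It starts at the triple point $(a^\ell,v^\ell)$ and passes through $(2,1)$.

Implicit differentiation of (A) shows that $\partial f/\partial\log a=\rho$ is positive up to the boundary of the adsorbed phase, and it vanishes outside. Likewise, by (B), $\partial f/\partial\log v$ is positive up to the boundary of the ballistic phase and vanishes outside. All three transitions are therefore first-order.

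\subsection{Coexistence}

For tails the surface density jumps at $a=2$ from $0$ to $\rho\approx0.33$. At the critical point itself, every intermediate density occurs.

\begin{prop}\label{prop:coex}
Let $(a,v)=(2,1)$ and $\theta=\theta(1)\approx0.727$. In either model, let $\nu_n$ be the number of surface steps of an $n$-step walk chosen with probability proportional to its weight. Then, for $0\le s\le1$,
\[\mathbb P(\nu_n\le s\rho n)=\frac{\Psi_\theta(sn/c)}{\Psi_\theta(n/c)}+o(1).\]
In particular $\nu_n/n$ does not converge in distribution.
\end{prop}

\begin{proof}
Take $a=2e^{-\eta}$ with $\eta\ge0$ small, so that $z_c=z^t$. The inequalities in the proof of Lemma~\ref{lem:S} are strict, so $S$ is also analytic in $a$ near $2$. The proof of Lemma~\ref{lem:reg} then bounds $W$ near each point $z\ne z_c$ of the closed disc, uniformly for small $\eta$.

The quantities $q$, $y_*(z)$, $\Pi$ and $\Delta$ do not depend on $a$. In the sector, $|\delta+\rho\eta|$ is comparable to $|\delta|+\eta$, and
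\[\varepsilon=c(\delta+\rho\eta)+O(|\delta+\rho\eta|^2).\]
So the estimates of Lemma~\ref{lem:resum} hold with $\delta+\rho\eta$ in place of $\delta$. As $(\delta,\eta)\to0$, equation \eqref{eq:sing} becomes
\[W=C\delta^{-1}G_\theta\bigl(c(\delta+\rho\eta)\bigr)+o(|\delta|^{-1-\theta}).\]
Put $\eta=t/n$ with $t\ge0$ fixed, and $u_h=nq_c^h/c$. Extracting coefficients as before,
\begin{align*}
z_c^nZ_n(2e^{-t/n},1)&=C\sum_{h\in\mathbb Z}q_c^{-\theta h}\frac{u_h}{u_h+\rho t}\bigl(1-e^{-u_h-\rho t}\bigr)+o(n^\theta)\\
&=C\int_0^1e^{-\rho ts}\,d_s\Psi_\theta(sn/c)+o(n^\theta).
\end{align*}
Dividing by the value at $t=0$ gives $\mathbb Ee^{-t\nu_n/n}$.

Along any subsequence on which $\log n$ converges modulo $\log(1/q_c)$, the functions $\Psi_\theta(sn/c)/\Psi_\theta(n/c)$ converge to a continuous distribution function on $[0,1]$. The continuity theorem for Laplace transforms gives the formula along that subsequence, and hence along the whole sequence. If all these limits agreed, $\Psi_\theta(st)/\Psi_\theta(t)$ would not depend on $t$. Then $\Psi_\theta$ would be a multiple of a power, which it is not.
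\end{proof}

\subsection{Heights}

Conjecture 3 of \cite{BI}, described there as rough, concerns arbitrary classes of half-plane walks. It predicts a first-order transition when the mean height is $\Theta(n)$, and a second-order one when it is $O(n^{3/4})$. Two artificial examples show that each half needs a further hypothesis.

First, take the straight walks along the surface, together with the walks which take one N step and then continue as partially directed walks at heights $1$ and $2$. The height is bounded, but the free energy is $\log\max(a,(1+\sqrt5)/2)$, so the transition is first-order. Second, take the $n$-step walks which consist of a partially directed tail of length $\lfloor n/2\rfloor$, one E step, and then only N steps. The height is linear, but the free energy is half that of partially directed walks, so the transition is second-order.

\section{Conclusion}

We have found the generating function of unrestricted adsorbing prudent walks, and the asymptotics of their partition function throughout the $(a,v)$ quadrant. The 2-sided restriction changes only the constant $C$ in Theorem~\ref{thm:main}. The phase diagram, the exponents and even the shape of the oscillations are the same in the two models.

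The solution in Theorem~\ref{thm:gf} is a sum over binary words, and we do not know whether it reduces to a single sum. We have also shown that $W$ is not D-finite only in the adsorbed phase and on its boundary. Elsewhere that question depends on the subdominant singularities, which we have not studied.

\section*{Appendix}

\begin{thm*}[Theorem VI.3 of \cite{FS}]
Let $z_c>0$ and $\delta=1-z/z_c$. Let $F$ be analytic in a domain
\[\{z:|z|<z',\ z\ne z_c,\ |\arg\delta|<\phi\},\]
where $z'>z_c$ and $\pi/2<\phi<\pi$. If $\alpha$ is real and $F(z)=o(|\delta|^{-\alpha})$ as $z\to z_c$ in this domain, then $[z^n]F=o(z_c^{-n}n^{\alpha-1})$.
\end{thm*}

The proof estimates Cauchy's integral in absolute value, on a contour which depends only on $n$ and the domain. It therefore gives the same bound for $[z^n]F_n$ when the functions $F_n$ are analytic in one such domain, are uniformly bounded outside each neighbourhood of $z_c$, and satisfy $|\delta|^\alpha F_n(z)\to0$ as $(\delta,1/n)\to0$. This is the form used in Proposition~\ref{prop:coex}.

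\begin{thebibliography}{99}
\bibitem{BBM} A. Bacher and M. Bousquet-M\'elou, Weakly directed self-avoiding walks, \emph{J. Combin. Theory Ser. A} 118 (2011); arXiv:1010.3200.
\bibitem{BFG} N. R. Beaton, P. Flajolet and A. J. Guttmann, The enumeration of prudent polygons by area and its unusual asymptotics, \emph{J. Combin. Theory Ser. A} 118 (2011), 2261--2290.
\bibitem{BI} N. R. Beaton and G. K. Iliev, A solvable non-directed model of polymer adsorption, arXiv:1506.06436 (2015).
\bibitem{BFV} V. Beffara, S. Friedli and Y. Velenik, Scaling limit of the prudent walk, \emph{Electron. Commun. Probab.} 15 (2010); arXiv:0902.4312.
\bibitem{BM} M. Bousquet-M\'elou, Families of prudent self-avoiding walks, \emph{J. Combin. Theory Ser. A} 117 (2010), 313--344.
\bibitem{Duchi} E. Duchi, On some classes of prudent walks, \emph{Proceedings of FPSAC'05} (2005).
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
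\bibitem{OP} J. Osborn and T. Prellberg, Forcing adsorption of a tethered polymer by pulling, \emph{J. Stat. Mech.} (2010), P09018.
\bibitem{PST} N. P\'etr\'elis, R. Sun and N. Torri, Scaling limit of the uniform prudent walk, \emph{Electron. J. Probab.} 22 (2017); arXiv:1702.04915.
\bibitem{PT} N. P\'etr\'elis and N. Torri, Collapse transition of the interacting prudent walk, \emph{Ann. Inst. Henri Poincar\'e D} 5 (2018); arXiv:1610.07542.
\bibitem{PS} V. Privman and N. M. \v{S}vraki\'c, \emph{Directed Models of Polymers, Interfaces, and Clusters: Scaling and Finite-Size Properties}, Springer, 1989.
\end{thebibliography}

\end{document}
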